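\documentclass[preprint,amsmath,eqsecnum,nofootinbib,tightenlines]{revtex4}

\begin{document}
\baselineskip=16pt
\title{Lepton Number Violating Seesaw Signals at the Large Hadron Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine how strongly heavy singlet neutrinos can violate lepton number when the light neutrino masses are small without cancellations. For any finite number $K$ of singlets, we prove a sharp upper bound on the mixing of a Majorana resonance. It depends only on the heavy spectrum and on the size of the off-shell Majorana mass of the light neutrinos. We then construct a chain of singlets, protected by symmetry at every loop order, which reaches about one half of the bound. At the same light and heavy masses, its squared mixing exceeds that of the ordinary clockwork chain by about $4^{K-1}$. An example has ten Majorana neutrinos between 144 and 278~GeV, at least 6~GeV apart, with total squared mixing $10^{-3}$ and a light mass of 0.05~eV. We also solve a three-generation five-dimensional model in closed form. Its same-sign and opposite-sign di-lepton rates are equal and stay finite as the light masses go to zero, and $\mu\to e\gamma$ is negligible for any lepton mixing matrix.
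\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The seesaw mechanism~\cite{seesaw} traces the small neutrino masses to heavy gauge singlets which break lepton number. A direct test therefore has two parts: the singlets must be produced, and their decays must be seen to violate lepton number. Production at the Large Hadron Collider (LHC) needs a squared mixing with the standard model (SM) neutrinos of roughly $10^{-4}$ or more. A single Majorana neutrino with this mixing and a mass of 200~GeV would give the light neutrino a mass of 20~MeV.

Matsumoto, Nabeshima and Yoshioka~\cite{MNY}, extending Ref.~\cite{HMY}, showed that bulk neutrinos in five dimensions can meet the first requirement. In the two models whose signals they analyzed, lepton number is conserved exactly or up to an eV-scale parameter. The Kaluza-Klein (KK) modes then act as Dirac particles, and the signal is a tri-lepton process which conserves lepton number. The angle $\theta_{13}$ was chosen to suppress $\mu\to e\gamma$. In the Majorana model the chosen values, $\sin\theta_{13}\le0.09$, lie below the value $0.15$ measured since.

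The second requirement meets a known obstruction. If the light neutrinos are exactly massless to all orders without tuning, lepton number is conserved~\cite{KS,MPW}. For two singlets of mass $M$ above the weak scale, Drewes, Klari\'c and Klose~\cite{DKK} found that radiative stability suppresses same-sign events once the total squared mixing exceeds about $0.1\,(M/{\rm GeV})^{-3/2}$, which is $4\times10^{-5}$ at 200~GeV. They also found a weaker limit for three nearly degenerate singlets. (See Ref.~\cite{AHO} for a recent study of pseudo-Dirac pairs.) The recent Archimedean seesaw~\cite{HIRS} has widely split states and a vanishing tree-level mass; we return to it in Section~\ref{sec:zero}.

A way around the obstruction is to break lepton number at a distance~\cite{ADDM}. Park, Wang and Yanagida~\cite{PWY} did so with a massive bulk fermion, and gave a tree-level example with split heavy states. Hambye, Teresi and Tytgat~\cite{HTT} used a clockwork chain with a Majorana mass at its far end (see also Ref.~\cite{PS}). They noted that the heavy states can give same-sign di-leptons, and that spurion counting protects the suppression from loops. The basic mechanism used below is due to these works. They do not determine how large the effect can be.

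In this paper we answer that question, with three results which to our knowledge are new. First, we bound the lepton number violating strength of a resonance for any finite number of singlets and any spectrum, Eqs.~\eqref{bound1} and \eqref{bound2}. This extends the two- and three-state estimates of Ref.~\cite{DKK}, and the constant in \eqref{bound1} is the best possible. Second, we give a technically natural model which reaches the bound up to a factor of about two, Eq.~\eqref{attain}, and we show that the ordinary clockwork chain misses it by a factor exponential in the number of states. Third, within the five-dimensional framework of Ref.~\cite{MNY}, we solve a model in which the light masses, neutrinoless double beta decay and $\mu\to e\gamma$ are exponentially small, while the resonances violate lepton number and flavor at order one. All numerical values of our own are evaluations of closed formulas. We have performed no event simulation and claim no discovery significance.

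Section~\ref{sec:framework} sets up the formalism, proves the bounds and solves the two models. Section~\ref{sec:LHC} treats the constraints and the LHC signals. Section~\ref{sec:others} compares other configurations with the bounds, and Section~\ref{sec:summary} gives a summary.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General framework}\label{sec:framework}

\subsection{Seesaw and Form Factors}

Consider the SM with left-handed singlets $N$ and the mass terms
\begin{equation}
 -{\cal L}_m \;=\; N^{\rm t}M_D\,\nu+\tfrac12N^{\rm t}M_NN+{\rm h.c.},
\end{equation}
where $M_D$ comes from Yukawa couplings to the Higgs doublet and $v=246$~GeV. In the basis where $M_N$ has positive diagonal entries $M_n$, the mixing with flavor $\alpha$ is $V_{\alpha n}=(M_D)^*_{n\alpha}/M_n$. We work at leading order in $V$ unless stated otherwise.

The singlets are free fields apart from the Yukawa coupling. They enter amplitudes of SM particles only through their propagators. At spacelike momentum $p^2=-Q^2$, these define two form factors,
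\begin{equation}
 F_{\alpha\beta}(Q^2)=-\sum_n
 \frac{V^*_{\alpha n}V^*_{\beta n}M_n^3}{M_n^2+Q^2},\qquad
 E_{\alpha\beta}(Q^2)=\sum_n
 \frac{V_{\alpha n}V^*_{\beta n}M_n^2}{M_n^2+Q^2}.
 \label{FE}
\end{equation}
The function $E$ conserves lepton number, and $\epsilon_\alpha=E_{\alpha\alpha}(0)$ is the total squared mixing. The function $F$ violates lepton number. It is the off-shell Majorana mass of the SM neutrinos, and $F(0)$ is the seesaw formula.

The one-loop correction to the light masses is~\cite{loop}
\begin{equation}
 \delta M_{\alpha\beta}=\sum_n
 \frac{V^*_{\alpha n}V^*_{\beta n}M_n^3}{16\pi^2v^2}
 \bigg[\frac{3\ln(M_n^2/m_Z^2)}{M_n^2/m_Z^2-1}
 +\frac{\ln(M_n^2/m_h^2)}{M_n^2/m_h^2-1}\bigg],
 \label{loop}
\end{equation}
apart from renormalizations of the tree-level term. Since $\int_0^\infty dx\,[(x+A)(x+B)]^{-1}=\ln(A/B)/(A-B)$, the light mass matrix can be written as
\begin{equation}
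 M_\nu=F(0)-\int_0^\infty\! dQ^2\,w\,F,\qquad
 w=\frac{1}{16\pi^2v^2}\bigg[\frac{3m_Z^2}{Q^2+m_Z^2}
 +\frac{m_h^2}{Q^2+m_h^2}\bigg].
 \label{Mnu}
\end{equation}

In both models below, the lepton of flavor $\alpha$ couples with a real coefficient $m_\alpha$ to a single singlet field $\xi_\alpha$. The heavy sector is $U(3)$ symmetric except for one symmetric matrix
\begin{equation}
 \zeta=O^*\,{\rm diag}(\zeta_1,\zeta_2,\zeta_3)\,O^\dagger,
\end{equation}
with $O$ unitary and $\zeta_i>0$. A rotation by $O$ splits the heavy sector into three towers with real mass matrices. Let $\lambda_{in}=\pm M_{in}$ be the eigenvalues in tower $i$, and let $c_{in}$ be the overlap of the corresponding mode with $\xi$. In terms of
\begin{equation}
 g_i(\lambda)=\sum_n\frac{c_{in}^2}{\lambda_{in}-\lambda},\qquad
 F_i=-{\rm Re}\,g_i(iQ),\qquad E_i=\frac{{\rm Im}\,g_i(iQ)}{Q},
 \label{g}
\end{equation}
we have
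\begin{gather}
 F_{\alpha\beta}=m_\alpha m_\beta\sum_iO^*_{\alpha i}O^*_{\beta i}F_i,\qquad
 E_{\alpha\beta}=m_\alpha m_\beta\sum_iO_{\alpha i}O^*_{\beta i}E_i,
 \nonumber\\
 |V_{\alpha,in}|^2=m_\alpha^2|O_{\alpha i}|^2\,c_{in}^2/M_{in}^2 .
 \label{flavor}
\end{gather}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Upper Bounds on Lepton Number Violation}

In this subsection $M_D$ and $M_N$ are arbitrary finite matrices, with $M_N$ invertible. Fix two flavors $\alpha,\beta$ and write $F=F_{\alpha\beta}$. Let $M_1<\cdots<M_K$ be the distinct heavy masses. Then
\begin{equation}
 F(Q^2)=-\sum_{k=1}^K\frac{r_kM_k^2}{M_k^2+Q^2},\qquad
 r_k=M_k\!\!\sum_{n:\,M_n=M_k}\!\!V^*_{\alpha n}V^*_{\beta n}.
\end{equation}
The number $r_k$ is the strength of the pole at $M_k$ in the same-sign di-lepton amplitude. It vanishes for a Dirac pair. For a single Majorana state and $\alpha=\beta$, its modulus is $|V_{\alpha k}|^2M_k$. Define
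\begin{equation}
 \Pi_k=\prod_{j\ne k}\frac{M_k+M_j}{|M_k-M_j|},\qquad
 \|F\|=\sup_{Q^2\ge0}|F|,\qquad
 I=\int_0^\infty\! dQ^2\,w\,|F|.
\end{equation}
Here $I$ is the size that the one-loop mass would have without cancellations between loop momenta. We show that, for every $k$,
\begin{align}
 |r_k|&\;\le\;2\,\Pi_k\,\|F\|, \label{bound1}\\[1mm]
 |r_k|&\;\le\;\frac{16\pi v^2}{3m_Z^2+m_h^2}
 \Big(1+\frac{m_h}{M_k}\Big)^2\,\Pi_k\,I, \label{bound2}
\end{align}
and that the constant 2 in \eqref{bound1} cannot be lowered.

To prove \eqref{bound1}, we use the classical comparison with a Chebyshev--Markov rational function~\cite{BE}. With $x=Q^2$, put
\begin{equation}
 T(x)=\cos\Big(2\sum_j\arctan\frac{Q}{M_j}\Big)
 =\frac{\prod_j(M_j+iQ)^2+\prod_j(M_j-iQ)^2}{2\prod_j(M_j^2+x)} .
\end{equation}
The numerator is a real polynomial of degree $K$ in $x$. Setting $iQ=M_k$ shows that the residue at $x=-M_k^2$ has modulus $2M_k^2\Pi_k$. The argument of the cosine increases from $0$ to $K\pi$, so $T$ takes the values $+1,-1,+1,\dots$ at $K+1$ points $0=x_0<\cdots<x_K=\infty$.

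Multiply $F$ by a phase which makes $r_k$ real, and let $f$ be the function obtained by keeping the real parts of all the $r_j$. Then $|f|\le\|F\|$ for $x\ge0$, and $f(\infty)=0$. Suppose that \eqref{bound1} fails. Then $\|F\|>0$, and there is a real $c$ with $|c|<1$ such that $\|F\|\,T-cf$ has no pole at $-M_k^2$. This function is a polynomial of degree at most $K-1$ divided by $\prod_{j\ne k}(M_j^2+x)$. It has the sign of $T$ at each $x_l$, and so it has $K$ positive zeros. It must therefore vanish identically, which contradicts its value $\pm\|F\|$ at infinity. This proves \eqref{bound1}.

For the sharpness, take $F$ proportional to $T(x)-T(\infty)\,x/(x+\Lambda^2)$. This function has simple poles at negative $x$ and vanishes at infinity, so it is the form factor of singlets with masses $M_1,\dots,M_K,\Lambda$. Let $\Lambda\to\infty$. For $x\le\Lambda M_K$ the second term tends uniformly to zero, and for $x\ge\Lambda M_K$ the first term tends uniformly to $T(\infty)=\pm1$. Hence the supremum of the modulus tends to 1. The additional factor in $\Pi_k$ also tends to 1, while the residue at $-M_k^2$ is unchanged. The ratio of the two sides of \eqref{bound1} thus tends to 1.

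To prove \eqref{bound2}, consider
\begin{equation}
 J=\int_{-\infty}^{\infty}\!dQ\;F(Q^2)\,\frac{Q}{(Q+im_h)^2}
 \prod_{j\ne k}\frac{Q-iM_j}{Q+iM_j}.
\end{equation}
The integrand is ${\cal O}(Q^{-3})$ at infinity, and its only pole in the upper half plane is $Q=iM_k$. Closing the contour gives
\begin{equation}
 |J|=\frac{\pi|r_k|M_k^2}{\Pi_k(M_k+m_h)^2}.
\end{equation}
On the real axis the product has unit modulus, so $|J|\le\int_0^\infty dQ^2\,|F|/(Q^2+m_h^2)$. Since $m_Z<m_h$, we also have $16\pi^2v^2w\ge(3m_Z^2+m_h^2)/(Q^2+m_h^2)$. These relations give \eqref{bound2}.

The two inequalities hold without any assumption about tuning. They become a restriction on the spectrum if we require that the loop integral involve no large cancellation, $I\lesssim0.05$~eV. Suppose that $M_{j+1}/M_j\ge e^s$ for all $j$. Then
\begin{equation}
 \Pi_k\le\prod_{j\ne k}\coth\frac{|j-k|s}{2}
 \le\min\Big\{\coth^{K-1}\frac s2,\;\,e^{\pi^2/2s}\Big\}.
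 \label{spacing}
\end{equation}
The last entry follows by bounding the sum of logarithms with $\int_0^\infty\ln\coth(u/2)\,du=\pi^2/4$.

For a Majorana state with $M_k=200$~GeV and $|V|^2=10^{-4}$, Eq.~\eqref{bound2} requires $\Pi_k\gtrsim2\times10^6$. This means $s\lesssim10^{-6}$ for two states and $s\lesssim1.4\times10^{-3}$ for three. These two power laws are the ones found in Ref.~\cite{DKK}. For any number of states it means $s\lesssim0.34$. Hierarchical spectra are thus excluded however many singlets there are, but a band of well separated states is allowed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Models for Observable Lepton Number Violation}

\subsubsection{Model A ~~$-$ Chain with Kinetic Links $-$}

Take $N$ sites, each with a Dirac pair $(\xi_j,\eta_j)$ per generation. The lepton numbers of $\xi_j$ and $\eta_j$ are $-1$ and $+1$. Let $A$ be the $N\times N$ matrix with $A_{j,j\pm1}=1$ and all other entries zero, and let $P$ be the projector on the last site. With $\hat\partial=i\bar\sigma^\mu\partial_\mu$, the Lagrangian is
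\begin{align}
 {\cal L}\;=\;&\;\xi^\dagger(1-zA)\hat\partial\xi
 +\eta^\dagger(1-zA)\hat\partial\eta
 -\big[M\xi^{\rm t}(1+zA)\eta+\xi_1^{\rm t}m\nu+{\rm h.c.}\big]
 \nonumber\\
 &-z\Big[\xi_N^\dagger\zeta\hat\partial\eta_N
 +\frac M2\big(\xi_N^{\rm t}\zeta^*\xi_N+\eta_N^{\rm t}\zeta\eta_N\big)
 +{\rm h.c.}\Big],
 \label{LA}
\end{align}
where $0<z<1/2$ and $\zeta_i\le1$. Lepton number and flavor are broken only by the second line. The new feature, compared with a clockwork chain, is that neighboring sites mix through both the kinetic and the mass terms.

Consider one tower and put $K=2N$. The combinations $(\xi\pm\eta)/\sqrt2$ decouple from each other. Their kinetic matrices are $1-zA_\pm$ and their mass matrices are $\pm M(1+zA_\pm)$, where $A_\pm=A\pm\zeta_iP$. The kinetic matrices are positive because $\|A_\pm\|\le2$. If $x_1,\dots,x_K$ are the eigenvalues of $A_+$ and $A_-$ taken together, the masses are
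\begin{equation}
 M_k=M\,\frac{1+zx_k}{1-zx_k}.
\end{equation}
They are all distinct. Indeed, the characteristic polynomials of $A_\pm$ are $p_N\mp\zeta_ip_{N-1}$, where $p_{j+1}=xp_j-p_{j-1}$ with $p_0=1$ and $p_1=x$, and consecutive $p_j$ have no common zero. Conjugation by ${\rm diag}((-1)^j)$ sends $A_+$ to $-A_-$. The eigenvalues therefore come in pairs $\pm x$, and the two masses in a pair have product $M^2$.

We need one identity. For a symmetric tridiagonal matrix $X$ with off-diagonal entries $t_j$,
\begin{equation}
 (X+cP)^{-1}_{11}-(X-cP)^{-1}_{11}
 =\frac{-2c\prod_jt_j^2}{\det(X+cP)\det(X-cP)} .
 \label{tri}
\end{equation}
The left side equals $-2c\,(X+cP)^{-1}_{1N}(X-cP)^{-1}_{N1}$, and Cramer's rule for the corner elements gives the right side.

The function \eqref{g} is $g_i(\lambda)=\frac12[G_+(\lambda)-G_-(-\lambda)]$, where
\begin{equation}
 G_\pm(\lambda)=\big[(M-\lambda)+z(M+\lambda)A_\pm\big]^{-1}_{11}.
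\end{equation}
Hence $F_i=-\frac12{\rm Re}\,[G_+(iQ)-G_-(iQ)]$. We apply \eqref{tri} with $t_j=z(M+\lambda)$ and $c=\zeta_iz(M+\lambda)$, and find
\begin{equation}
 F_i(Q^2)=\frac{\zeta_iz^{K-1}}{M{\cal D}}\;
 {\rm Re}\,\frac{(1+iQ/M)^{K-1}}{\prod_k(1-iQ/M_k)},\qquad
 {\cal D}=\det(1-z^2A_+^2).
 \label{FA}
\end{equation}
Since ${\rm tr}\,A_+^2\le K-1$, we have ${\cal D}\ge1-(K-1)z^2$. For a pair with $M_kM_{k'}=M^2$, the Cauchy--Schwarz inequality gives $|1-iQ/M_k|\,|1-iQ/M_{k'}|\ge1+Q^2/M^2$. Therefore
\begin{equation}
 |F_i(Q^2)|\le\frac{F_i(0)}{\sqrt{1+Q^2/M^2}} .
 \label{FAbound}
\end{equation}

Let us compare the model with the bound, for one generation. By \eqref{FAbound}, $\|F\|$ equals the tree-level mass $m_\nu=m^2F_i(0)$. The partial fraction expansion of \eqref{FA} gives
\begin{equation}
 |V_k|^2M_k=m_\nu\,\frac{(1+M_k/M)^{K-1}}{\prod_{j\ne k}|1-M_k/M_j|}
 =m_\nu\Pi_k\,\frac{2M}{M+M_k}\prod_{j=1}^K\frac{1+M_k/M}{1+M_k/M_j}.
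 \label{VA}
\end{equation}
Put $u=M_k/M$. A pair with masses $bM$ and $M/b$ contributes to the last product the factor
\begin{equation}
 \frac{(1+u)^2}{(1+u)^2+u(b+b^{-1}-2)}\;\ge\;\frac{4b}{(1+b)^2}=1-z^2x^2 .
\end{equation}
Multiplying over the pairs and using \eqref{bound1}, we obtain
\begin{equation}
 \frac{2M}{M+M_k}\big[1-(K-1)z^2\big]\;\le\;
 \frac{|V_k|^2M_k}{\Pi_k\|F\|}\;\le\;2 .
 \label{attain}
\end{equation}
For $(K-1)z^2\ll1$, the left side is close to 1. All $K$ states then reach about one half of the largest squared mixing that any singlet model can have with the same spectrum and the same $\|F\|$.

For $\zeta_i=1$ the eigenvectors of $A_\pm$ have components proportional to $\sin j\theta_k$, and
\begin{equation}
 \theta_k=\frac{\pi k}{K+1},\qquad x_k=2\cos\theta_k,\qquad
 |V_k|^2=\frac{m^2}{M^2}\,\frac{2\sin^2\theta_k}{K+1}\,
 \frac{1-zx_k}{(1+zx_k)^2}.
 \label{specA}
\end{equation}

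%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection{Model B ~~$-$ Flat Extra Dimension $-$}

The second model uses only the fields of Ref.~\cite{MNY}. Three bulk Dirac fermions live on the flat interval $0\le y\le L=\pi R$, and the SM is at $y=0$. We denote their left-handed components by $\eta$ and the conjugates of their right-handed components by $\xi$. The four-dimensional kinetic terms are canonical, and the remaining terms are
\begin{equation}
 -{\cal L}_m=\int_0^L\!dy\;\xi^{\rm t}(\partial_y+a)\eta
 +\xi^{\rm t}(0)\big[\eta(0)+m\nu\big]
 +\tfrac12\eta^{\rm t}(L)\zeta\eta(L)+{\rm h.c.}
\end{equation}
In the language of Ref.~\cite{MNY}, this combines the twisted boundary condition, a bulk Dirac mass $m_d=-a<0$ and a Majorana term on the far boundary. Unlike the model of Ref.~\cite{PWY}, it has no singlet confined to the SM boundary. The matrix $\zeta$ is dimensionless. We take $aL>1$, and $\zeta_i\le1/2$ to simplify the estimates.

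We sum the KK tower by means of the bulk propagator, as in Ref.~\cite{WY}. A mode of signed mass $\lambda$ obeys
\begin{equation}
 \eta'+a\eta=\lambda\xi,\qquad -\xi'+a\xi=\lambda\eta,\qquad
 \xi(L)=-\zeta_i\eta(L).
 \label{modes}
\end{equation}
The SM neutrino acts as a source, $\eta(0)=-m\nu$, and the response is $\xi(0)=-g_i\,m\nu$. Thus $g_i=\xi(0)/\eta(0)$. Integrating \eqref{modes} from $y=L$ with $\eta(L)=1$ gives
\begin{gather}
 g_i(\lambda)=\frac{\lambda S-\zeta_i\tilde D}{D+\zeta_i\lambda S},
 \label{gB}\\
 S=\frac{\sinh qL}{q},\qquad D=\cosh qL+aS,\qquad
 \tilde D=\cosh qL-aS, \nonumber
\end{gather}
where $q=\sqrt{a^2-\lambda^2}$. With the identity $D\tilde D+\lambda^2S^2=1$, we find at $\lambda=iQ$
\begin{equation}
 F_i=\frac{\zeta_i}{D^2+\zeta_i^2Q^2S^2},\qquad
 E_i=\frac SD\,\big(1+\zeta_iF_i\big).
 \label{FB}
\end{equation}
At $Q=0$ we have $D=e^{aL}$, and so
\begin{equation}
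 F(0)=e^{-2aL}\,m\zeta m,\qquad
 \epsilon_\alpha=\frac{m_\alpha^2}{2a}\big[1+{\cal O}(e^{-2aL})\big].
 \label{MB}
\end{equation}
Any light mass matrix of rank three can be fitted by the choice of $\zeta$. At general $Q$ we use $D\ge e^{qL}(q+a)/2q$ and $2q/(q+a)\le e^{(q-a)/2a}$. They give
\begin{equation}
 0<F_i(Q^2)\le F_i(0)\,e^{-(q-a)(2L-1/a)} .
 \label{FBbound}
\end{equation}

The denominator of \eqref{gB} is positive for $|\lambda|\le a$, so all KK masses exceed $a$. Above this gap put $\lambda=\pm M$, $M^2=a^2+k^2$ and $\rho=\pm\zeta_i$. The denominator becomes $\sin(kL+\delta)/\sin\delta$, and the levels are given by
\begin{equation}
 kL+\delta=n\pi\quad(n\ge1),\qquad
 \cot\delta=\frac{a+\rho M}{k},\qquad 0<\delta<\pi.
 \label{levels}
\end{equation}
At a level the numerator of \eqref{gB} equals $1/(\lambda S)$, and $S=(-1)^{n+1}\sin\delta/k$. The residue then gives
\begin{equation}
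 c_{in}^2=\frac{k^2}{M^2\,(L+\partial_k\delta)} .
 \label{cB}
\end{equation}
No exponential factor appears in \eqref{levels} or \eqref{cB}. A spacelike neutrino has to tunnel to the far boundary, whereas a real KK neutrino travels there freely.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Seesaw Signatures at the LHC}\label{sec:LHC}

\subsection{Constraints on Masses and Couplings}

Precision data require roughly $\epsilon_e\lesssim2\times10^{-3}$ and $\epsilon_\mu\lesssim(2\text{--}3)\times10^{-4}$~\cite{fit}. We use two representative points. For Model~A we take a single generation, the electron, with
\begin{equation}
 K=10,\quad M=200~{\rm GeV},\quad z=0.085,\quad \zeta=1,\quad
 m^2/M^2=10^{-3}.
 \label{pointA}
\end{equation}
Equation~\eqref{FA} gives $m_\nu=0.049$~eV. For Model~B we take three generations with a common $m_\alpha$, so that $O$ is the lepton mixing matrix $U$, and
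\begin{equation}
 a=200~{\rm GeV},\quad aL=10.25,\quad \epsilon_\alpha=2\times10^{-4},\quad
 \zeta_i=(0.03,\,0.09,\,0.5).
 \label{pointB}
\end{equation}
Equation~\eqref{MB} gives the light masses $(3,\,9,\,50)$~meV.

We first check radiative stability. By \eqref{Mnu}, the one-loop term multiplies $F_i(0)$ by a factor $1-\Delta_i$. Integrating \eqref{FAbound} for $M>m_h$, and \eqref{FBbound} with $w\le1/(4\pi^2v^2)$, we obtain
\begin{align}
 \text{(Model A)}\qquad |\Delta_i|&\le
 \frac{3\varphi(m_Z)+\varphi(m_h)}{8\pi^2v^2},\qquad
 \varphi(x)=\frac{x^2\,{\rm arccosh}(M/x)}{\sqrt{1-x^2/M^2}},\\[1mm]
 \text{(Model B)}\qquad |\Delta_i|&\le
 \frac{a^2}{\pi^2v^2}\,\frac{aL}{(2aL-1)^2}.
\end{align}
These bounds are $1.3\%$ and $0.2\%$ at the two points. They were obtained from $|F_i|$, so no cancellation is involved. In particular $I\le0.013\,m_\nu$ at the point \eqref{pointA}, and the states near 200~GeV also reach the second bound \eqref{bound2} within a factor of three.

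The suppression persists at higher orders in both the loops and the mixing. For Model~A this follows from a spurion argument of the kind used in Ref.~\cite{HTT}. At $z=0$ each site has its own lepton number, and the SM leptons carry that of the first site. A link moves one unit between neighboring sites, and the second line of \eqref{LA} changes the last number by two. An amplitude which changes the SM lepton number by two must therefore contain each link at least twice and the end term at least once. All singlets are massive at $z=0$, so low-energy amplitudes can be expanded in $z$, and every such amplitude is ${\cal O}(z^{K-1})$. The argument allows arbitrary coefficients of order one in the links. Their particular values in \eqref{LA} serve only to approach the bound.

For Model~B the corresponding statement rests on power counting, at fixed order and with a regulator which is local in $y$. Every lepton number violating graph contains an $F$ line. After Wick rotation, \eqref{FBbound} bounds that line by $e^{-2aL}$ times a function which falls exponentially with momentum. Such a graph has no overall divergence and carries the factor $e^{-2aL}$.

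In neutrinoless double beta decay, the sum of light and heavy neutrino exchange~\cite{bb} is proportional to
\begin{equation}
 \frac{F_{ee}(0)}{Q^2}+\sum_n\frac{V_{en}^{*2}M_n}{M_n^2+Q^2}
 =\frac{F_{ee}(Q^2)}{Q^2},
\end{equation}
with $Q\sim0.1$~GeV. Expanding \eqref{FA} and \eqref{FB} shows that $F_i(Q^2)/F_i(0)-1$ is of order $K^2Q^2/M^2$ in Model~A and $Q^2L/a$ in Model~B. Both are below $10^{-4}$ at our points, so the rate is the usual one from light neutrinos.

Finally we consider $\mu\to e\gamma$. Its branching ratio is $(3\alpha/2\pi)\big|\sum_nV_{en}V^*_{\mu n}G(M_n^2/m_W^2)\big|^2$, with the loop function~\cite{IP}
\begin{equation}
 G(x)=-\frac{2x^3+5x^2-x}{4(1-x)^3}-\frac{3x^3\ln x}{2(1-x)^4}
 =\int_0^\infty\!du\,\frac{3u^2}{2(1+u)^4}\,\frac{x}{x+u}.
\end{equation}
The second form is the dispersion relation for $G(x)/x$. It shows that the sum over $n$ is an integral of $E_{e\mu}(um_W^2)$ against a positive weight of total size $1/2$. In \eqref{FB} the term $S/D$ is flavor universal and drops out of $E_{e\mu}$. Using $S/D\le1/(2a)$ in the remaining term, we find
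\begin{equation}
 {\rm Br}(\mu\to e\gamma)\le\frac{3\alpha}{8\pi}\,
 \epsilon_e\epsilon_\mu\,\zeta_{\max}^4\,e^{-4aL},
\end{equation}
where here and below $\epsilon_\alpha$ in Model~B stands for $m_\alpha^2/2a$. This is less than $10^{-29}$ at the point \eqref{pointB}, for every choice of mixing angles and phases. In Model~A, the spurion argument applied to each flavor number shows that the flavor-changing amplitude is suppressed by at least $z^{K-1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Same-sign Di-lepton Signals at the LHC}

We turn to $pp\to\ell_\alpha N$ followed by $N\to\ell_\beta W$. An isolated Majorana neutrino decays equally into both lepton charges at tree level~\cite{KeS,Atre}. For $M_n>m_h$, the two-body widths of Ref.~\cite{Atre}, with the phase-space factors replaced by 1, give
\begin{equation}
 \Gamma_n\le\frac{M_n^3}{4\pi v^2}\sum_\gamma|V_{\gamma n}|^2.
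 \label{width}
\end{equation}
If the level spacings are much larger than the widths, different resonances do not interfere. In the narrow-width approximation we then have
\begin{equation}
 \sigma(\ell_\alpha^\pm\ell_\beta^\pm W^\mp)
 =\sigma(\ell_\alpha^\pm\ell_\beta^\mp W^\pm)
 =\frac12\sum_n\sigma_0(M_n)B_W(M_n)
 \frac{|V_{\alpha n}|^2|V_{\beta n}|^2}{\sum_\gamma|V_{\gamma n}|^2}.
 \label{sigma}
\end{equation}
Here $\sigma_0$ is the production cross section for unit mixing, and $B_W$ is the branching fraction into a charged lepton and a $W$ boson. It remains to check the spacings.

For Model~A, the spectrum \eqref{specA} is shown in TABLE~\ref{tab:A}. The spacings are at least 6~GeV and the widths are at most about 2~MeV, so \eqref{sigma} applies. The total squared mixing is $1.04\times10^{-3}$. This is about 30 times the value above which Ref.~\cite{DKK} finds, for two singlets at 200~GeV, that the ratio of same-sign to opposite-sign events falls below $1/3$. The mixing is now limited by precision data rather than by the neutrino mass. For orientation, Ref.~\cite{HIRS} quotes about 500~fb for $\ell^\pm\ell^\pm jj$ at 200~GeV and unit mixing. This corresponds to a signal of order 0.5~fb before cuts.

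\begin{table}[t]
\begin{center}
\begin{tabular}{lcccccccccc}\hline\hline
$M_k$ [GeV] & 143.9 & 150.0 & 159.9 & 173.6 & 190.6 & 209.9 & 230.4
& 250.1 & 266.8 & 278.0\\
$10^4|V_k|^2$ & 0.24 & 0.83 & 1.46 & 1.86 & 1.92 & 1.66 & 1.22
& 0.75 & 0.35 & 0.09\\ \hline\hline
\end{tabular}
\caption{The ten Majorana neutrinos of Model~A at the point \eqref{pointA}.}
\label{tab:A}
\end{center}
\end{table}

For Model~B the spacings can be bounded in general. Put $\beta=k/M$, and let $d$ be the smallest difference among the six numbers $\pm\zeta_i$. We assume $\epsilon_\alpha\ll d$, so that level shifts caused by the mixing are negligible. For $|\rho|\le1/2$, differentiation of \eqref{levels} gives
\begin{equation}
 0<\partial_k\delta=\frac{a\,(1+\rho a/M)}{M^2(1+\rho^2+2\rho a/M)}
 \le\frac2a,\qquad
 -\partial_\rho\delta=\frac{\beta}{1+\rho^2+2\rho a/M}\ge\frac{4\beta}{9}.
\end{equation}
The total change of $\delta$ between $\rho=-1/2$ and $\rho=1/2$ is $\arctan(4\beta/3)<\pi/2$.

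Take a level of mass $M$ and any higher level, of mass $M'$. At the momentum of the first level, the phase $kL+\delta$ of the second falls short of its quantized value. The shortfall is at least $4\beta d/9$ if the two levels have the same $n$, and at least $\pi/2$ otherwise. The phase grows with $k$ at a rate of at most $L+2/a$, and $dM/dk\ge\beta$ between the levels. Hence $M'-M\ge4\beta^2d/[9(L+2/a)]$. Equations \eqref{cB} and \eqref{width} give $\Gamma\le a\epsilon_{\max}M\beta^2/(2\pi v^2L)$, and therefore
\begin{equation}
 \frac{\Gamma}{M'-M}\le\frac{9}{8\pi}\,\frac{aM}{v^2}\,
 \frac{\epsilon_{\max}}{d}\Big(1+\frac{2}{aL}\Big).
 \label{isolated}
\end{equation}
At the point \eqref{pointB} this is below $2\times10^{-3}$ for $M\le400$~GeV. The KK modes are thus isolated Majorana resonances. The lowest levels of one tower are listed in TABLE~\ref{tab:B}.

\begin{table}[t]
\begin{center}
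\begin{tabular}{lcccccccc}\hline\hline
$M_n$ [GeV] & 206.6 & 208.1 & 226.1 & 231.1 & 257.0 & 265.4 & 296.6 & 307.7\\
$\sum_\alpha|V_{\alpha n}|^2/\epsilon$ & 0.010 & 0.013 & 0.030 & 0.035
& 0.043 & 0.046 & 0.046 & 0.046\\ \hline\hline
\end{tabular}
\caption{The lowest levels of the tower with $\zeta_3=1/2$ in Model~B at the point \eqref{pointB}.}
\label{tab:B}
\end{center}
\end{table}

The right side of \eqref{isolated} does not grow with $L$. As $L\to\infty$ at fixed $a$, $\zeta$ and common $\epsilon_\alpha=\epsilon$, the sum in \eqref{sigma} becomes a Riemann integral, and
\begin{equation}
 \sigma(\ell_\alpha^\pm\ell_\beta^\pm W^\mp)\;\to\;
 \frac{\epsilon}{2}\sum_i|U_{\alpha i}|^2|U_{\beta i}|^2
 \int\!dk\,\frac{4ak^2}{\pi M^4}\,\sigma_0(M)B_W(M).
 \label{limit}
\end{equation}
The integral may be taken over any mass window in which \eqref{isolated} is small. The limit is nonzero, while the light masses vanish as $e^{-2aL}$. Small and radiatively stable neutrino masses therefore do not by themselves force the same-sign rate to be small. Information on the spectrum, such as $\Pi_k$, is indispensable. There is no conflict with Ref.~\cite{MPW}, since the light masses are nonzero at every finite $L$.

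Equation~\eqref{limit} also fixes the flavor fractions in terms of oscillation data, and it predicts unsuppressed $e\mu$ events. The weight $4ak^2/\pi M^4$ has unit integral over $k>0$, and a fraction $2/3-\sqrt3/2\pi\simeq0.39$ of it lies at $M<2a$. The first KK pair in TABLE~\ref{tab:B} carries only $2\%$, so a search should include many levels. Because the weight is spread to higher masses, Model~B gives a smaller rate than Model~A at the same total mixing and mass scale.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other Configurations}\label{sec:others}

In this section we consider a single generation.

\subsection{Clockwork Chains}

In the chain of Ref.~\cite{HTT} the kinetic terms are canonical. The heavy mass matrix is tridiagonal, $X+\mu P$, where $X$ has zero diagonal, and the SM couples to the first field. We allow arbitrary real nonzero links $t_j$. Conjugation by ${\rm diag}((-1)^j)$ shows that $X-\mu P$ has the eigenvalues $-\lambda_n$, and that $g(-\lambda)=-(X-\mu P-\lambda)^{-1}_{11}$. By \eqref{tri}, $g(\lambda)+g(-\lambda)$ is then a constant divided by $\prod_n(\lambda^2-M_n^2)$. Hence
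\begin{equation}
 F(Q^2)=\frac{F(0)}{\prod_n(1+Q^2/M_n^2)},\qquad
 m_\nu=|V_k|^2M_k\prod_{j\ne k}\Big|1-\frac{M_k^2}{M_j^2}\Big|,
 \label{product}
\end{equation}
where the second relation is the residue of the first and holds for every $k$. It follows that
\begin{equation}
 \frac{|V_k|^2M_k}{\Pi_k\|F\|}=\prod_{j\ne k}\Big(1+\frac{M_k}{M_j}\Big)^{-2}.
\end{equation}
For a narrow band this ratio is $4^{-(K-1)}$, whatever the links are, to be compared with about 1 in \eqref{attain}. For the spectrum of TABLE~\ref{tab:A} and the same light mass, the squared mixing of the 190.6~GeV state would be smaller than in Model~A by a factor of about $2\times10^5$.

\subsection{Curved Backgrounds}

In conformal coordinates, and after rescaling the fermions, a warp factor or a varying bulk mass replaces $a$ in \eqref{modes} by a function $a(y)$. We assume that this function is bounded and that $L$ is finite.

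Let $\eta_0(\lambda)$ be the value at $y=0$ of the solution with $\eta(L)=1$. The Wronskian of the two solutions with parameters $\zeta$ and $-\zeta$ is independent of $y$ and equals $-2\zeta$. The equations are also invariant under $(\lambda,\zeta,\xi)\to(-\lambda,-\zeta,-\xi)$. Together these facts give
\begin{equation}
 g(\lambda)+g(-\lambda)=\frac{-2\zeta}{\eta_0(\lambda)\,\eta_0(-\lambda)} .
\end{equation}
The denominator is an entire function of $\lambda^2$ of order at most $1/2$, and its zeros are the $M_n^2$. Hadamard's factorization theorem then gives \eqref{product} again, now with an infinite product.

For every such background, the light mass is thus fixed by the KK spectrum and the mixing of a single resonance. The relation is a product of positive factors, whereas the seesaw sum cancels to many digits. For a pseudo-Dirac tower one factor contains a splitting far below the width, and cannot be measured. For spectra like that of TABLE~\ref{tab:B} the splittings are at the GeV scale, so the seesaw origin of the light mass could in principle be tested by spectroscopy.

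\subsection{Majorana Masses on the SM Boundary}\label{sec:zero}

A zero of $F$ at $Q=0$ alone does not keep the neutrino light. The texture of Ref.~\cite{HIRS} has two states with $r_1=-r_2$, and so
\begin{equation}
 |F|=\frac{|r_1|\,Q^2(M_2^2-M_1^2)}{(M_1^2+Q^2)(M_2^2+Q^2)},\qquad
 \|F\|=|r_1|\,\frac{M_2-M_1}{M_2+M_1}.
\end{equation}
The phase of $F$ is constant, so the loop integral cannot cancel. This one-loop mass is known~\cite{loop,DP}. For $M_1=200$~GeV, $M_2=400$~GeV and $|V_1|^2=10^{-4}$, the $Z$ and Higgs loops in \eqref{loop} give about 0.1~MeV, which some other contribution would have to cancel.

The same applies to the configuration of Ref.~\cite{MNY} with twisted boundary conditions and a Majorana term $\frac12\zeta_0\,\xi(0)^2$ on the SM boundary. Without that term, \eqref{gB} at $a=\zeta_i=0$ gives $g=\tan\lambda L$. Summing the insertions of $\zeta_0$ replaces $g$ by $g/(1+\zeta_0g)$, and therefore
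\begin{equation}
 F(Q^2)=-\frac{m^2\zeta_0\tanh^2QL}{1+\zeta_0^2\tanh^2QL}.
\end{equation}
This vanishes at $Q=0$, as found there. It tends to a constant at large $Q$, so the integral in \eqref{Mnu} diverges logarithmically and the zero is not preserved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}\label{sec:summary}

We have bounded the lepton number violating strength of a heavy neutrino resonance in any seesaw model with finitely many singlets, at leading order in the mixing. The bound $|r_k|\le2\Pi_k\|F\|$ is sharp, and a companion bound holds in terms of the one-loop mass integral. Without cancellations, a sizable same-sign signal requires either a nearly degenerate spectrum or a band containing many states.

A chain with both kinetic and mass links reaches about half of the bound, and its light mass is protected at every order. It improves on the ordinary clockwork chain by a factor of about four per state. We have also solved a five-dimensional model in which the KK neutrinos give equal same-sign and opposite-sign rates for arbitrarily small light masses, with no restriction on the lepton mixing matrix from $\mu\to e\gamma$.

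The total mixing remains limited by precision data, and the resulting LHC rates are small. Whether they can be separated from the backgrounds requires a detector-level study of a band of resonances, which we have not carried out. If the levels can be resolved, at the LHC or at a lepton collider, Eqs.~\eqref{VA} and \eqref{product} predict the light neutrino mass from collider measurements alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
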